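# A proof of Mader's conjecture on connectivity keeping trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mader conjectured in 2010 that for every tree $T$ on $m$ vertices, every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a copy of $T$ whose vertices can be deleted without destroying $k$-connectivity. We prove this conjecture. We also prove its bipartite analogue, conjectured by Luo, Tian and Wu, and show that minimum degree $k+m$ suffices in triangle-free graphs. The main tool is a layered variant of maximum adjacency search, followed by a backward pass that embeds the tree.

## 1. Introduction

Graphs are finite and simple, $k$ and $m$ are positive integers, and copies of trees need not be induced. We count $K_1$ as 1-connected. This convention matters only in Theorem 1, when $k=1$ and $G=K_{m+1}$.

### Previous results

Chartrand, Kaugars and Lick [1] proved that every $k$-connected graph $G$ with $\delta(G)\ge\lfloor 3k/2\rfloor$ has a vertex whose deletion leaves a $k$-connected graph. Answering a question of Fujita and Kawarabayashi [5], Mader [13] proved that if $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$, then one can delete the vertices of an $m$-vertex path. This bound is best possible [5, 13]. He conjectured that the path can be replaced by any prescribed tree on $m$ vertices.

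The conjecture was proved for $k=1$ by Diwan and Tholiya [4], and for $k=2,3$ by Hong and Liu [7]. For arbitrary $k$ and arbitrary trees, Mader [14] showed that minimum degree $2(k+m-1)^2+m-1$ suffices. The best general bound was $3k+4m-6$, due to Liu, Ying and Hong [8]. The conjecture remained open for every $k\ge4$. See [9, 11, 12] for recent accounts.

Luo, Tian and Wu [10] conjectured that in bipartite graphs minimum degree $k+\tau$ suffices, where $\tau$ is the size of the larger colour class of the tree. This was known for $k\le3$ (Hong, Wu and Liu; see [12]), for paths of odd order [16], and most recently for all paths and for paths with one additional pendant vertex [12]. For arbitrary trees in triangle-free graphs, Chu, Fujita, Park and Ryu [2] obtained the bound $2k+3m-4$.

### New results

We prove both conjectures in full and improve the triangle-free bound.

**Theorem 1.** Let $T$ be a tree on $m$ vertices. Every $k$-connected graph $G$ with $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected.

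**Theorem 2.** The same conclusion holds for every $k$-connected triangle-free graph $G$ with $\delta(G)\ge k+m$.

**Theorem 3.** Let $T$ be a tree whose larger colour class has $\tau$ vertices. Every $k$-connected bipartite graph $G$ with $\delta(G)\ge k+\tau$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected.

The graph $K_{k+\tau-1,k+\tau-1}$ shows that the bound in Theorem 3 is sharp [10].

### Method and credit

Our starting point is the disjoint-paths algorithm of Preißer and Schmidt [15]. A maximum adjacency ordering gives each vertex a guaranteed supply of indexed edges to earlier vertices. They grow paths backwards along these edges, and avoid collisions by changing which path carries which index.

We adapt this scheme from paths to the branches of a tree. Our search keeps one adjacency counter for each depth in $T$, and the depths serve as the indices. In the backward pass, the assignment of branches to vertices is again left free. A splitting lemma takes the place of the cyclic index shifts of [15].

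Clay and Jordán [3] recently used maximum adjacency orderings to settle the corresponding problem for deleting the *edges* of a tree. For vertex deletion, we run the search inside nested minimal fragments, a tool used in [1, 13]. We also reuse branches of an existing embedding, an idea found in [7].

The search need not produce a removable tree. We show that if the tree it produces is not removable, then there is a strictly smaller configuration on which to run it. The proofs are self-contained.

### Notation

For $Y\subseteq V(H)$, let $N_H(Y)$ be the set of vertices of $H-Y$ with a neighbour in $Y$. We write $d(x,U)$ for the number of neighbours of $x$ in $U$, in the host graph $G$.

- A *split* of $H$ is a partition $(A,S,B)$ of $V(H)$ with no edge between $A$ and $B$. Parts may be empty.
- A set $W\subseteq V(G)$ is *removable* if $G-W$ has no split $(A,S,B)$ with $A,B\ne\emptyset$ and $|S|<k$.
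- A *fragment* of $H$ is a nonempty set $X\subseteq V(H)$ with $|N_H(X)|=k$ and $X\cup N_H(X)\ne V(H)$.

In Theorems 1–3, the degree conditions imply $|V(G)|-|V(T)|\ge k+1$, apart from the case covered by our convention. It therefore suffices to find a copy of $T$ with a removable vertex set.

## 2. Embedding a tree backwards through layers

Fix a root $r$ of $T$. Let $T_j$ be the set of vertices at depth $j$, and let $h$ be the largest depth. Thus $T_0=\{r\}$ and $T_{h+1}=\emptyset$. Let $T(c)$ be the set consisting of $c$ and all its descendants.

An *embedding* is an injective map that sends edges to edges. A *partial embedding* is an embedding $\varphi$ of $T[Q]$ in $G$, where $Q\subseteq V(T)\setminus\{r\}$ and $T(c)\subseteq Q$ for every $c\in Q$. We allow $Q=\emptyset$.

Let $\varphi$ be a partial embedding with domain $Q$ and image $W_0$. For $x\in V(G)\setminus W_0$, define

$$
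M(x)=\{t\in V(T)\setminus\{r\}:\ t\notin Q\ \text{ or }\ x\varphi(t)\notin E(G)\},
\qquad \mu_j(x)=|M(x)\cap T_j|.
$$

So $M(x)$ records the tree vertices for which $\varphi$ does not supply a neighbour of $x$. For $1\le j\le h$ we have

$$
d\bigl(x,\varphi(Q\cap T_j)\bigr)+\mu_j(x)=|T_j|. \tag{1}
$$

The first lemma uses an insertion argument familiar from $st$-orders and low-high orders of acyclic digraphs (see [6]).

**Lemma 4 (splitting).** Let $U_i,\dots,U_h$ be disjoint vertex sets with union $U$, and put $U_{h+1}=\emptyset$. Let $a,b$ be nonnegative integer functions on $U$ such that $d(x,U_{j+1})\ge a(x)+b(x)$ for all $j$ and all $x\in U_j$. For every integer $s$ with $0\le s\le|U_i|$, there is a partition $U=U'\cup U''$ such that $|U'\cap U_i|=s$ and, for all $j$,

- every $x\in U'\cap U_j$ has at least $a(x)$ neighbours in $U'\cap U_{j+1}$;
- every $x\in U''\cap U_j$ has at least $b(x)$ neighbours in $U''\cap U_{j+1}$.

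*Proof.* Build a linear order of $U$ by inserting the vertices of $U_h$, then those of $U_{h-1}$, and so on. Insert each $x\in U_j$ so that exactly $a(x)$ of its neighbours in $U_{j+1}$ precede it. Then at least $b(x)$ of them follow it, and later insertions do not change this.

Let $U'$ be an initial segment containing exactly $s$ vertices of $U_i$, and let $U''=U\setminus U'$. ∎

**Lemma 5 (embedding).** Let $\varphi$ be a partial embedding with domain $Q$ and image $W_0$. Let $L_0,\dots,L_h$ be disjoint subsets of $V(G)\setminus W_0$, and put $L_{h+1}=\emptyset$. Suppose that $L_0\ne\emptyset$ and

$$
d(x,L_{j+1})\ge\mu_{j+1}(x)\qquad(0\le j\le h,\ x\in L_j).
$$

Then $T$ has an embedding $\psi$ in $G$ such that, for all $j$ and all $t\in T_j$, either $\psi(t)\in L_j$, or $t\in Q$ and $\psi(t)=\varphi(t)$.

*Proof.* We prove the following more general statement.

> Let $C\subseteq T_i$ be nonempty, and let $P=\bigcup_{c\in C}T(c)$. Let $U_j\subseteq L_j$ for $i\le j\le h+1$. Suppose that $|U_i|\ge|C|$ and
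> $$d(x,U_{j+1})\ge|M(x)\cap P\cap T_{j+1}|\qquad(i\le j\le h,\ x\in U_j).$$
> Then $T[P]$ has an embedding $\psi$ with $\psi(C)\subseteq U_i$, in which every $t\in P\cap T_j$ is mapped into $U_j$ or to $\varphi(t)$.

The lemma is the case $C=\{r\}$ and $U_j=L_j$. We use induction on $|P|$.

*Case 1: $|C|\ge2$.* Partition $C$ into nonempty sets $C',C''$, and let $P',P''$ be the corresponding parts of $P$. Apply Lemma 4 with $s=|C'|$ and, for $x\in U_j$,

$$
a(x)=|M(x)\cap P'\cap T_{j+1}|,\qquad b(x)=|M(x)\cap P''\cap T_{j+1}|.
$$

The induction hypothesis applies to $C'$ with the sets $U'\cap U_j$, and to $C''$ with the sets $U''\cap U_j$. The two resulting embeddings have disjoint images, because $U',U'',W_0$ are pairwise disjoint and $\varphi$ is injective. There are no edges of $T$ between $P'$ and $P''$, so the union of the two embeddings is as required.

*Case 2: $C=\{c\}$.* Choose $x\in U_i$ and put $\psi(c)=x$. If $t$ is a child of $c$ with $t\notin M(x)$, then $T(t)\subseteq Q$ and $\varphi(t)$ is adjacent to $x$. Let $\psi$ agree with $\varphi$ on every such $T(t)$.

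Let $C^*$ be the set of children of $c$ in $M(x)$. If $C^*$ is empty, we are done. Otherwise, $x$ has at least $|C^*|$ neighbours in $U_{i+1}$. Apply the induction hypothesis to $C^*$ with the sets

$$
N_G(x)\cap U_{i+1},\ U_{i+2},\ \dots,\ U_{h+1}.
$$

This embeds the remaining branches with their roots adjacent to $x$. It avoids $x$, which lies in $L_i$. It also avoids the branches already embedded, because $\varphi$ is injective and the layers are disjoint from $W_0$. ∎

## 3. Deleting vertices inside a fragment

In Lemmas 6 and 7, $W_0$ is a removable set, $H=G-W_0$, $X$ is a fragment of $H$, and $Z=N_H(X)$.

Call $F\subseteq X$ *harmless* if every split $(A,S,B)$ of $H[(X\setminus F)\cup Z]$ satisfies

$$
|S\cap X|\ge\min\{|A\cap Z|,\ |B\cap Z|\}.
$$

We do not require $H-F$ to be $k$-connected. In particular, vertices of $Z$ may have small degree in $H-F$.

**Lemma 6.** Let $D_0=X,D_1,\dots,D_n$ be sets, with vertices $u_i\in D_i$, such that $D_{i+1}\subseteq D_i\setminus\{u_i\}$ for $i<n$. Put $H_i=H-\{u_0,\dots,u_{i-1}\}$ for $0\le i\le n+1$. Suppose that

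- **(a)** $|N_{H_i}(D_i)|=k$ for $0\le i\le n$;
- **(b)** $|N_{H_{i+1}}(Y)|\ge k$ for $0\le i\le n$ and every nonempty $Y\subseteq D_i\setminus\{u_i\}$;
- **(c)** $|D_n|\ge\lfloor k/2\rfloor+1$.

Then $F=\{u_0,\dots,u_n\}$ is harmless.

*Proof.* Let $(A,S,B)$ be a split of $H[(X\setminus F)\cup Z]$. If $D_n\setminus\{u_n\}\subseteq S$, then $|S\cap X|\ge\lfloor k/2\rfloor$. This suffices, because $|Z|=k$. By symmetry, we may therefore assume that

$$
D_{n+1}:=A\cap D_n\ne\emptyset .
$$

Put $Z_i=N_{H_i}(D_i)$ for $0\le i\le n+1$. Each $Z_i$ is contained in $X\cup Z$. It is disjoint from $F$, since every vertex of $F$ is either absent from $H_i$ or contained in $D_i$. We prove by downward induction that

$$
|B\cap Z_i|\le|S\cap D_i|. \tag{2}
$$

For $i=n+1$, the left side is zero because $D_{n+1}\subseteq A$.

Let $i\le n$, and put $Y=(A\cap D_i)\cup D_{i+1}$. This is a nonempty subset of $D_i\setminus\{u_i\}$. Consider $y\in N_{H_{i+1}}(Y)$. Then $y\in D_i\cup Z_i$. Also $y\notin F$, since $u_0,\dots,u_i$ have been deleted and the other vertices of $F$ lie in $D_{i+1}\subseteq Y$. Hence $y\in A\cup S\cup B$.

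- If $y\in B$, then $y$ has no neighbour in $A$. So it has a neighbour in $D_{i+1}$, and $y\in B\cap Z_{i+1}$.
- If $y\notin B$ and $y\in D_i$, then $y\in S\cap(D_i\setminus D_{i+1})$, since $y\notin Y$.
- Otherwise $y\in Z_i\setminus B$.

Using (b), then (a) and the induction hypothesis, we obtain

$$
\begin{aligned}
k&\le|B\cap Z_{i+1}|+|S\cap(D_i\setminus D_{i+1})|+|Z_i\setminus B|\\
&\le|S\cap D_i|+k-|B\cap Z_i|.
\end{aligned}
$$

This proves (2). For $i=0$, it gives $|B\cap Z|\le|S\cap X|$. ∎

The next lemma shows that any failure of connectivity caused by deleting part of $W_0\cup F$ has a small side.

**Lemma 7.** Let $F\subseteq X$ be harmless, and let $W\subseteq W_0\cup F$. Every split $(A,S,B)$ of $G-W$ with $|S|<k$ satisfies

$$
|W|+\min\{|A|,|B|\}\le|W_0|+|X|.
$$

*Proof.* The set $(X\setminus F)\cup Z$ is disjoint from $W$, so the split restricts to a split of $H[(X\setminus F)\cup Z]$. Since $F$ is harmless, we may assume by symmetry that

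$$
|A\cap Z|\le|S\cap X|. \tag{3}
$$

Let $O=V(H)\setminus(X\cup Z)$. There are no edges between $O$ and $X$, and $O\cup Z$ is disjoint from $W$. Hence

$$
N_H(A\cap O)\subseteq(S\setminus X)\cup(A\cap Z).
$$

By (3), this set has at most $|S|<k$ vertices. If $A\cap O$ were nonempty, its neighbourhood would separate it from $X$ in $H$. Since $W_0$ is removable, it follows that $A\cap O=\emptyset$.

Thus $W$, $A\setminus Z$ and $S\cap X$ are pairwise disjoint subsets of $W_0\cup X$. Using (3) again,

$$
|W|+|A|\le|W|+|A\setminus Z|+|S\cap X|\le|W_0|+|X|. \qquad ∎
$$

An *obstruction* is a pair $(\varphi,X)$, where $\varphi$ is a partial embedding with removable image $W_0$, and $X$ is a fragment of $G-W_0$. Its *size* is $|W_0|+|X|$.

**Lemma 8.** Let $G$ be $k$-connected, and let $\psi$ be an embedding of $T$ whose image is not removable. Then there are a set $W\subseteq\psi(V(T))$, a split $(A,S,B)$ of $G-W$ with $|S|<k$, and a restriction $\varphi'$ of $\psi$, such that $(\varphi',A)$ and $(\varphi',B)$ are obstructions of sizes $|W|-1+|A|$ and $|W|-1+|B|$, respectively.

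*Proof.* List $V(T)$ as $t_1,\dots,t_m$ in order of nonincreasing depth. Choose the least $p$ for which $W=\psi(\{t_1,\dots,t_p\})$ is not removable. We have $p\ge1$, because the empty set is removable.

The restriction $\varphi'$ of $\psi$ to $\{t_1,\dots,t_{p-1}\}$ is a partial embedding. Its image $W'=W\setminus\{\psi(t_p)\}$ is removable.

Take a split $(A,S,B)$ of $G-W$ with $A,B\ne\emptyset$ and $|S|<k$. In $G-W'$, the neighbourhood of $A$ is contained in $S\cup\{\psi(t_p)\}$ and separates $A$ from $B$. Since $W'$ is removable, this neighbourhood has exactly $k$ vertices. So $A$ is a fragment of $G-W'$, and likewise $B$. ∎

## 4. Proof of Theorems 1 and 2

Put $q=\lfloor3k/2\rfloor$ for Theorem 1, and $q=k+1$ for Theorem 2. In both cases $q\ge k$ and $\delta(G)\ge q+m-1$.

Suppose that no embedding of $T$ has a removable image. Since $\delta(G)\ge m-1$, the tree $T$ embeds greedily in $G$. By Lemma 8, an obstruction exists. Choose an obstruction $(\varphi,X)$ of minimum size. Let $W_0$ be the image of $\varphi$, put $H=G-W_0$, and define the functions $\mu_j$ from $\varphi$.

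### The layered search

We construct sets $D_0=X,D_1,\dots$ and vertices $u_i\in D_i$. Write

$$
F_i=\{u_0,\dots,u_{i-1}\},\qquad H_i=H-F_i.
$$

Each chosen vertex is placed in one of the layers $L_0,\dots,L_h$, which are initially empty. Throughout, $L_{h+1}=\emptyset$.

For $0\le j\le h$, call a vertex $x\in D_i$ *$j$-ready* if currently

$$
d(x,L_{j+1})\ge\mu_{j+1}(x).
$$

Every vertex of $D_i$ is $h$-ready. Step $i$ of the search is as follows.

1. Let $j$ be least such that $D_i$ contains a $j$-ready vertex. Choose such a vertex $u_i$ and add it to $L_j$.
2. If $j=0$, stop.
3. Otherwise, let $D_{i+1}$ be inclusion-minimal among the nonempty sets $Y\subseteq D_i\setminus\{u_i\}$ with $|N_{H_{i+1}}(Y)|=k$.

We claim that the search is well defined, and that the following hold at the start of each step $i$.

- **(I1)** $D_i\ne\emptyset$ and $|N_{H_i}(D_i)|=k$. Every nonempty proper subset $Y$ of $D_i$ has $|N_{H_i}(Y)|\ge k+1$.
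- **(I2)** $d(x,L_\ell)\le\mu_\ell(x)$ for all $x\in D_i$ and $1\le\ell\le h$.

Initially (I2) is trivial. For (I1), let $Y$ be a nonempty proper subset of $X$. Its neighbourhood in $H$ separates it from the nonempty set $V(H)\setminus(X\cup N_H(X))$, so $|N_H(Y)|\ge k$. Equality would make $(\varphi,Y)$ a smaller obstruction. Thus (I1) holds for $i=0$.

Suppose that (I1) and (I2) hold at the start of step $i$. At this time $L_0$ is empty. By (1) and (I2), every $x\in D_i$ satisfies

$$
d(x,W_0\cup F_i)\le d(x,W_0)+\sum_{\ell=1}^h\mu_\ell(x)=m-1. \tag{4}
$$

In particular, $d_{H_i}(x)\ge q$. Deleting $u_i$ removes at most one vertex from any neighbourhood, so (I1) gives

$$
|N_{H_{i+1}}(Y)|\ge k\qquad\text{for every nonempty }Y\subseteq D_i\setminus\{u_i\}. \tag{5}
$$

Now suppose that this step chooses $j\ge1$. No vertex of $D_i$ is $(j-1)$-ready. Hence, before $u_i$ is added to $L_j$,

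$$
d(x,L_j)<\mu_j(x)\qquad\text{for all }x\in D_i.
$$

Adding $u_i$ therefore preserves (I2).

Moreover, the inequality in (4) is strict, so $d_{H_i}(u_i)\ge q+1>k$. Thus $u_i$ has a neighbour in $D_i$, and $D_i\setminus\{u_i\}$ is nonempty. The neighbourhood of this set in $H_{i+1}$ is contained in $N_{H_i}(D_i)$, so by (5) it has exactly $k$ vertices. Hence $D_{i+1}$ exists. Its minimality and (5) give (I1) for step $i+1$. This proves the claim.

### The chosen vertices form a harmless set

The sets $D_i$ decrease strictly, so the search stops at some step $n$, with $u_n\in L_0$. Put $F=\{u_0,\dots,u_n\}$.

Conditions (a) and (b) of Lemma 6 follow from (I1) and (5). To check (c), recall that every vertex of $D_n$ has degree at least $q$ in $H_n$.

For Theorem 1, this gives

$$
|D_n|\ge q-k+1=\lfloor k/2\rfloor+1.
$$

For Theorem 2, we have $q=k+1$, so $D_n$ spans an edge. Its ends have no common neighbour, and all their neighbours in $H_n$ lie in $D_n\cup N_{H_n}(D_n)$. Hence $|D_n|+k\ge2(k+1)$, and (c) holds again.

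By Lemma 6, $F$ is harmless.

### A smaller obstruction

Each vertex of $L_j$ was $j$-ready when it was chosen, and the layers only grow. Since $L_0\ne\emptyset$, Lemma 5 gives an embedding $\psi$ of $T$ with image in $W_0\cup F$.

By assumption, this image is not removable. Apply Lemma 8 to obtain $W$, $(A,S,B)$ and $\varphi'$. Since $W\subseteq W_0\cup F$, Lemma 7 shows that one of the obstructions $(\varphi',A)$ and $(\varphi',B)$ has size

$$
|W|-1+\min\{|A|,|B|\}\le|W_0|+|X|-1.
$$

This contradicts the choice of $(\varphi,X)$, and proves Theorems 1 and 2. ∎

## 5. Proof of Theorem 3

Let $V_0,V_1$ be the colour classes of $G$, with subscripts read modulo 2. Call an embedding or partial embedding *aligned* if it maps vertices of $T_j$ into $V_j$ for every $j$. Since $\delta(G)>\tau$, an aligned embedding of $T$ exists by the greedy method. Suppose that no aligned embedding of $T$ has a removable image.

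Call a vertex set *large* if it has at least $k+1$ elements. Call an obstruction $(\varphi,X)$ *admissible* if $\varphi$ is aligned and $X$ is large.

When Lemma 8 is applied to an aligned embedding, both resulting obstructions are admissible. Indeed, $W$ has at most $\tau$ vertices in each colour class, so $\delta(G-W)\ge k>|S|$. Hence $A$ spans an edge. Its ends have no common neighbour, so $|A|+|S|\ge2k$. Thus $A$ is large, and likewise $B$.

We may therefore choose an admissible obstruction $(\varphi,X)$ of minimum size. Define $W_0$, $H$ and $\mu_j$ as before. Run the search of Section 4 with two changes:

- A vertex $x\in D_i$ is *$j$-ready* if $x\in V_j$ and $d(x,L_{j+1})\ge\mu_{j+1}(x)$. In particular, $L_j\subseteq V_j$ at all times.
- The set $D_{i+1}$ is inclusion-minimal among the **large** sets $Y\subseteq D_i\setminus\{u_i\}$ with $|N_{H_{i+1}}(Y)|=k$.

We maintain (I2) and the following replacement for (I1).

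- **(I1′)** $D_i$ is large and $|N_{H_i}(D_i)|=k$. Every nonempty $Y\subseteq D_i$ has $|N_{H_i}(Y)|\ge k$. This inequality is strict if $Y$ is large and $Y\ne D_i$.

For $i=0$, (I2) is trivial, and (I1′) follows from the removability of $W_0$ and the minimality of the obstruction. Assume that both hold at the start of step $i$.

**Degrees.** A vertex $x\in D_i\cap V_1$ has neighbours only in $V_0$. Summing (1) and (I2) over the even depths $\ell\ge2$ gives

$$
d(x,W_0\cup F_i)\le\tau-1,
$$

since the root is omitted.

For $x\in D_i\cap V_0$, summing over the odd depths gives $d(x,W_0\cup F_i)\le\tau$. If $x$ is not 0-ready, then $d(x,L_1)<\mu_1(x)$, and this inequality is strict. Consequently, for every $x\in D_i$,

$$
d_{H_i}(x)\ge k,\qquad\text{and}\qquad d_{H_i}(x)\ge k+1\ \text{ unless $x$ is 0-ready.} \tag{6}
$$

**Subsets with exactly $k$ neighbours.** Suppose that $Y\subseteq D_i$ has $|N_{H_i}(Y)|=k$ and contains a vertex $y$ that is not 0-ready. By (6), $y$ has a neighbour $x\in Y$. Since $x$ and $y$ have no common neighbour,

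$$
|Y|+k\ge d_{H_i}(x)+d_{H_i}(y)\ge2k+1.
$$

So $Y$ is large, and (I1′) gives $Y=D_i$. We have shown:

$$
\text{every }Y\subsetneq D_i\text{ with }|N_{H_i}(Y)|=k\text{ consists of 0-ready vertices.} \tag{7}
$$

**Case 1: $D_i$ has no 0-ready vertex.** By (6), all vertices of $D_i$ have degree at least $k+1$ in $H_i$. Hence $D_i$ spans an edge, and counting the neighbours of its ends gives $|D_i|\ge k+2$. One end of this edge lies in $V_h$ and is $h$-ready. So the search chooses some $u_i$, with $j\ge1$.

By (I1′) and (7), every nonempty proper subset of $D_i$ has at least $k+1$ neighbours in $H_i$. Thus (5) holds. The set $D_i\setminus\{u_i\}$ is large and has exactly $k$ neighbours in $H_{i+1}$. Therefore $D_{i+1}$ exists. Its minimality and (5) give (I1′) for step $i+1$.

Every neighbour $x\in D_i$ of $u_i$ lies in $V_{j-1}$ and is not $(j-1)$-ready. So $d(x,L_j)<\mu_j(x)$ before $u_i$ is added, and (I2) is preserved.

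**Case 2: $D_i$ has a 0-ready vertex.** The search chooses $u_i\in V_0$ and stops. We check (5) for this last step.

Let $Y\subseteq D_i\setminus\{u_i\}$ be nonempty. If $|N_{H_i}(Y)|\ge k+1$, then (5) is immediate. Otherwise $|N_{H_i}(Y)|=k$, and (7) gives $Y\subseteq V_0$. Then $u_i$ has no neighbour in $Y$, so deleting $u_i$ leaves the neighbourhood of $Y$ unchanged. Thus (5) holds.

**Conclusion.** The search is well defined and ends in Case 2, at some step $n$. Conditions (a) and (c) of Lemma 6 follow from (I1′), and condition (b) is (5). So $F=\{u_0,\dots,u_n\}$ is harmless.

Lemma 5 gives an embedding $\psi$ of $T$ with image in $W_0\cup F$. It is aligned, because $\varphi$ is aligned and $L_j\subseteq V_j$. Its image is therefore not removable, and Lemma 8 yields two admissible obstructions. By Lemma 7, one of them has size at most $|W_0|+|X|-1$. This contradiction proves Theorem 3. ∎
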